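# Gluon distributions of the proton and pion at all skewness from holographic light-front QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holographic light-front QCD determines the gluon generalized parton distribution of the proton and pion from the Pomeron trajectory, but only at zero skewness. We extend it to all skewness, in explicit form and with no new parameter. We prove that the extension satisfies both polynomiality and the full set of positivity inequalities. On the line $x=\xi$ it is continuous, nonzero and governed by the input Pomeron trajectory. An extension with these properties exists if and only if the Pomeron intercept exceeds one. The construction carries over to a general class of Regge-behaved distributions.

## I. Introduction

The exclusive production of heavy quarkonium probes the spatial distribution of gluons in a hadron and their share of its energy-momentum tensor. The amplitude is a convolution of the gluon generalized parton distribution (GPD) $H(x,\xi,t)$ [1,2], whose lowest moment gives the gluon gravitational form factors (GFFs). Since a massive state is produced, the skewness $\xi$ never vanishes. It is large near threshold, and at any energy the imaginary part of the leading-order amplitude is fixed by the GPD on the crossover line $x=\xi$. A nonperturbative description must therefore cover the outer region $|x|>|\xi|$, the central region $|x|<|\xi|$ and the line between them.

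In holographic light-front QCD (HLFQCD), de Téramond, Dosch, Liu, Sufian, Brodsky and Deur [3] combined Pomeron exchange with the Veneziano model. For a Fock state of twist $\tau$ they obtained the GFF and the zero-skewness GPD

$$A^g_\tau(t)=\frac{1}{N_\tau}B\big(\tau-1,\,2-\alpha_P(t)\big)=\int_0^1dx\,H_0(x,t),\tag{1}$$

$$H_0(x,t)=\frac{1}{N_\tau}\,w'\,w^{1-\alpha_P(t)}(1-w)^{\tau-2},\qquad w(x)=x^{1-x}e^{-b(1-x)^2}.\tag{2}$$

Here $\alpha_P(t)=1+\delta+\alpha' t$, with $\delta\simeq0.08$ and $\alpha'\simeq0.25\ {\rm GeV}^{-2}$, and $b\simeq0.48$. The constant $N_\tau$ is fixed by $A^g_\tau(0)=1$, which requires $\delta<1$. The twist is 4 for the proton and 3 for the pion. We use the normalization $H_0(x,0)=xg_\tau(x)$ of Ref. [1]. The same form of $w$ describes quark distributions [4], and the approach has since been applied to the scale dependence of the intercept [5] and to polarized gluons [6].

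Any extension to $\xi\neq0$ must meet two constraints. Lorentz covariance requires the moments in $x$ to be polynomials in $\xi$, and positivity of the norm imposes Pobylitsa's infinite set of inequalities [7,8]. The factorized double-distribution ansatz [9], used in recent work on the pion and proton [10,11], builds in only the first constraint. The same is true of string-based conformal moments [12]. Truncated wave-function overlaps [13] build in only the second.

Solutions of both constraints are known. They include Pobylitsa's integral representation [8], the Regge-improved diquark models of Müller and Hwang [14], and covariant extensions of overlaps [15–17]. In these constructions the zero-skewness GPD is an output. To our knowledge, none gives a gluon GPD with a prescribed zero-skewness limit, a $t$-dependent trajectory and a finite, nonzero crossover value.

In this article we construct such a GPD. For $0<\delta<1$, $\alpha'>0$, $0<b\le4$, integer $\tau\ge3$ and any hadron mass $M$, we prove that it has four properties:

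- (a) It reduces to (2) at $\xi=0$, so the predictions of Ref. [3] are retained.
- (b) It satisfies all of Pobylitsa's inequalities.
- (c) Its moments are even polynomials in $\xi$ of the required degree.
- (d) It is continuous for $\xi\ne0$. On the crossover line it is positive and behaves as $\xi^{1-\alpha_P(t)}$ at small $\xi$.

Properties (a), (c) and (d) hold for all real $t$ below the first glueball pole, $\alpha_P(t)=2$. Finite sums of twists with positive coefficients are covered by linearity.

In Sec. II we show that the two standard extensions fail and that $\delta>0$ is necessary. In Sec. III we construct the GPD in the outer region, and in Sec. IV we continue it to the central region. Section V treats more general inputs, and Sec. VI contains our conclusions.

## II. Pomeron exchange and positivity

For $|\xi|<1$ we introduce

$$X_{1,2}=\frac{x\pm\xi}{1-x},\qquad r_i=\frac1{1+X_i}.\tag{3}$$

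The region $x>|\xi|$ is the quadrant $X_1,X_2>0$, and the crossover line is $X_2=0$. In this region $r_1$ and $r_2$ are the fractions of the initial and final hadron plus momenta carried by the spectators. With $\mathbf v_i=r_i\mathbf p_{\perp i}$, where $\mathbf p_{\perp i}$ are the hadron transverse momenta, the mass-shell conditions give

$$V\equiv(\mathbf v_1-\mathbf v_2)^2=-t\,r_1r_2-M^2(r_1-r_2)^2.\tag{4}$$

Positivity states that the matrix elements of the gluon light-ray operator, taken at fixed spectator plus momentum, form a Gram matrix [7,8]. For the pion this matrix is $H/(1-x)$.

For the proton we keep only the unpolarized GPD considered in Ref. [3] and set the other twist-two gluon GPDs to zero. In particular $E=0$, in line with the lattice values $A^g(0)=0.501(27)$ and $J^g(0)=0.255(13)$ [18]. The Gram matrix is then $\sqrt{1-\xi^2}\,H/(1-x)=H/\sqrt{r_1r_2}$ times the unit matrix in helicity space. The factor $1/\sqrt{r_1r_2}$ does not affect positivity.

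We treat both hadrons together by writing

$$H(x,\xi,t)=(1-x)^\eta K(X_1,X_2;t),\qquad \eta_{\rm proton}=0,\quad\eta_{\rm pion}=1.\tag{5}$$

The full set of inequalities is

$$\sum_{j,l}c_j^*c_l\,K(X_j,X_l;t_{jl})\ge0\tag{6}$$

for all finite sets of points $(X_j,\mathbf v_j)$ and complex numbers $c_j$, with $t_{jl}$ determined by (4).

Define the impact-space kernel by $K=\int d^2\zeta\,e^{i\boldsymbol\zeta\cdot(\mathbf v_1-\mathbf v_2)}\tilde K$. In functions of a single variable $X$, the symbol $x$ will stand for $X/(1+X)$. The input (2) fixes the diagonal:

$$K(X,X;t)=G\,e^{-\alpha'hV},\qquad \tilde K(X,X;\zeta)\equiv\rho(X,\zeta)=\frac{G}{4\pi\alpha'h}\,e^{-\zeta^2/(4\alpha'h)},\tag{7}$$

where

$$G(X)=\frac{xg_\tau(x)}{(1-x)^{\eta}},\qquad h(X)=\frac{\ln(1/w)}{(1-x)^2}=b+(1+X)\ln\Big(1+\frac1X\Big).\tag{8}$$

Restrict (6) to two values of $X$. The matrix form of Bochner's theorem gives the first inequality below, and integration over $\boldsymbol\zeta$ gives the second:

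$$|\tilde K|\le\sqrt{\rho_1\rho_2},\qquad |K|\le\sqrt{G_1G_2}\;\frac{2\sqrt{h_1h_2}}{h_1+h_2}.\tag{9}$$

Subscripts indicate the argument $X_1$ or $X_2$. These bounds have three consequences.

First, as $X_2\to0$ the last bound behaves as $[X_2^{-\delta}/\ln(1/X_2)]^{1/2}$. For $\alpha_P(0)\le1$, every positive extension of (2) therefore tends to zero on the crossover line. For $\delta<0$ this already follows from the familiar bounds in terms of forward distributions [19]. The logarithm supplied by the Regge slope settles the case $\delta=0$.

Second, the overlap of the effective wave function $\sqrt\rho$, of the type introduced in Ref. [4], has $\tilde K=\sqrt{\rho_1\rho_2}$. Its kernel $K$ is the last bound in (9) times $\exp[-2\alpha'Vh_1h_2/(h_1+h_2)]$, a factor with a nonzero limit as $X_2\to0$. For $\delta>0$ this GPD is infinite on the crossover line.

Third, the factorized double-distribution ansatz [9] violates (9) at every point $x>\xi>0$. It averages $H_0(\beta,t)$ over $1-r_2<\beta<1-r_1$ with a strictly positive, $t$-independent weight. By (4), its $\tilde K$ is a positive superposition of Gaussians $e^{-\zeta^2 d(\beta)/(4\alpha')}$, with $d(\beta)=r_1r_2/\ln[1/w(\beta)]$. Since $r_1<r_2$ and $h$ is decreasing,

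$$d(1-r_2)=\frac{r_1}{r_2h_2}<\frac12\Big(\frac1{h_1}+\frac1{h_2}\Big).\tag{10}$$

The contribution from $\beta$ near $1-r_2$ thus falls more slowly in $\zeta$ than $\sqrt{\rho_1\rho_2}$, and exceeds it at large $\zeta$.

## III. Gluon distributions in the outer region

Our construction rests on the observation that the profile function (8) has a positive spectral representation,

$$h(X)=1+b+\int_0^1dy\,\frac{1-y}{X+y}.\tag{11}$$

Thus $h$ is analytic off the cut $[-1,0]$. It is nonreal for nonreal $X$, it exceeds $b$ on the real axis off the cut, and ${\rm Re}\,h\ge1+b$ for ${\rm Re}\,X\ge0$. On the cut,

$$h(-y+i0)=b+(1-y)\Big(\ln\frac{1-y}{y}-i\pi\Big)\equiv|h|\,e^{-i\pi\sigma(y)},\tag{12}$$

with $0<\sigma<1$ and $\sigma(y)\to0$ as $y\to0$.

Both $1/h$ and $\ln h$ are therefore analytic off the cut, and neither grows faster than a logarithm at its ends. Cauchy's formula gives

$$\frac1h=\frac1{1+b}-\int_0^1\frac{\nu(y)\,dy}{X+y},\qquad \ln\frac{h}{1+b}=\int_0^1\frac{\sigma(y)\,dy}{X+y},\tag{13}$$

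where $\nu(y)=(1-y)/|h(-y+i0)|^2\ge0$.

Since $\ln(1/x)=\int_0^1dy/(X+y)$, the singular factor in $\rho$ can be written as

$$\frac{x^{-\delta}}{h}=\frac{e^{s_+-s_-}}{1+b},\qquad s_\pm(X)=\int_0^1dy\,\frac{[\delta-\sigma(y)]_\pm}{X+y},\tag{14}$$

with $[a]_\pm=\max(\pm a,0)$. Because $\delta>0$, the weight of $s_-$ vanishes near $y=0$. Hence $s_-$ is analytic and bounded on the closed half plane ${\rm Re}\,X\ge0$, and the entire Regge singularity is carried by $s_+$, whose weight is nonnegative. This is where an intercept above one is used.

The remaining factors of (2) are regular. We have $xg_\tau=x^{-\delta}(1-x)^{2\tau-3}U$, with

$$U=\frac1{N_\tau}\Big(\frac wx\Big)^{1-\delta}\Big[1+X\ln\Big(1+\frac1X\Big)+2bx\Big]\Big[\frac{1-w}{(1-x)^2}\Big]^{\tau-2}.\tag{15}$$

The closed half plane, including infinity, corresponds to the disk $|x-\frac12|\le\frac12$. The function $U$ is continuous on this disk and analytic inside it. None of its factors vanishes there:

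- The first is a power of $w/x=\exp[-x\ln x-b(1-x)^2]$.
- The second has real part at least one, since $X\ln(1+1/X)=\int_0^1dy\,X/(X+y)$.
- For the third, $|{\rm Im}\ln w|\le1/e+\pi/2+b<2\pi$. So $w=1$ only where $\ln w=-(1-x)^2h$ vanishes. This happens only at $x=1$, where the bracket equals $1+b$.

We can therefore define an analytic square root $R(X)$, positive for $X\ge0$, by

$$R^2=\frac{G\,e^{-s_+}}{h}=\frac{(1-x)^{2\tau-3-\eta}\,U\,e^{-s_-}}{1+b}.\tag{16}$$

For ${\rm Re}\,X\ge0$ it obeys $|R|\le C/|1+X|$. Its derivative is bounded, apart from a logarithm at $X=0$.

Let angular brackets denote the average over the segment joining $X_2$ to $X_1$,

$$\langle F\rangle=\int_0^1d\gamma\,F\big(\gamma X_1+(1-\gamma)X_2\big).\tag{17}$$

We define the GPD in the outer region by (5), with

$$\boxed{\;K(X_1,X_2;t)=\frac{R(X_1)R(X_2)}{\Phi}\,\exp\Big[\langle s_+\rangle-\frac{\alpha'V}{\Phi}\Big],\qquad\Phi=\Big\langle\frac1h\Big\rangle.\;}\tag{18}$$

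This expression contains only the parameters of (2) and the hadron mass. For $X_1=X_2$ we have $\Phi=1/h$, and (16) reduces it to (7). This proves (a).

To prove positivity we take the Fourier transform,

$$\tilde K=\frac{R(X_1)R(X_2)}{4\pi\alpha'}\exp\Big[\langle s_+\rangle-\frac{\zeta^2\Phi}{4\alpha'}\Big],\tag{19}$$

and use the identity

$$\Big\langle\frac1{X+y'}\Big\rangle=\frac1{X_1-X_2}\ln\frac{X_1+y'}{X_2+y'}=\int_{y'}^\infty\frac{dy}{(X_1+y)(X_2+y)}.\tag{20}$$

With (13) and (14), the exponent in (19) becomes

$$-\frac{\zeta^2}{4\alpha'(1+b)}+\int_0^\infty\frac{\mu(y,\zeta)\,dy}{(X_1+y)(X_2+y)},$$

$$\mu(y,\zeta)=\int_0^{\min(y,1)}dy'\,\Big\{[\delta-\sigma(y')]_++\frac{\zeta^2\nu(y')}{4\alpha'}\Big\}\ge0.\tag{21}$$

Expanding the exponential of the integral gives a convergent sum of overlaps,

$$\tilde K=\sum_{n=0}^\infty\frac1{n!}\int_0^\infty d^ny\;\psi_n(X_1)\,\psi_n(X_2),\qquad
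\psi_n(X)=\frac{R(X)\,e^{-\zeta^2/[8\alpha'(1+b)]}}{\sqrt{4\pi\alpha'}}\prod_{j=1}^n\frac{\sqrt{\mu(y_j,\zeta)}}{X+y_j}.\tag{22}$$

The left side of (6) is then a sum of integrals of $\big|\sum_lc_l\,e^{-i\boldsymbol\zeta\cdot\mathbf v_l}\psi_n(X_l)\big|^2$, which proves (b). The kernels (20) are Löwner's divided differences, and the use of a Gaussian with a variable width is familiar from Gneiting's covariance functions [20].

## IV. Central region and crossover line

The continuation to $|x|<|\xi|$ requires control of $K$ for complex arguments. We hold $t$ fixed and real, and regard $V$ as the function of $X_1,X_2$ on the right side of (4). Let $\mathcal D$ be the set ${\rm Re}\,X_i\ge0$ with the origin removed, and let $m=\max(|X_1|,|X_2|)$. Constants $C$ may depend on $t$ and on the parameters, but not on the $X_i$.

On the segment in (17) we have $|X|\le m$. If $|X_1-X_2|\le m/2$, then $|X|\ge m/2$. Otherwise $|X|\ge(m/2)|\gamma-\gamma_0|$ for some real $\gamma_0$. In both cases

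$$\big\langle\ln^2(m/|X|)\big\rangle\le C.\tag{23}$$

Since $s_+$ and $1/h$ grow at most logarithmically at $X=0$, their averages are continuous on $\mathcal D$ and analytic in its interior. The same holds for $K$, because ${\rm Re}(1/h)>0$ implies ${\rm Re}\,\Phi>0$.

Fix a small $m_0>0$ and consider first $m\ge m_0$. On at least a quarter of the segment $|X|\ge m/2$, and $h$ is bounded there. Hence ${\rm Re}\,\Phi$ is bounded below by a positive constant. Moreover $\langle s_+\rangle$ is bounded by (23), and $|V|\le|t|+4M^2$. The decay of $R$ then gives $|K|\le C/m$.

For $m<m_0$ we put $L=\ln(1/m)$. By (8), on the segment,

$$h=L+\ell,\qquad \ell=b+\ln(m/X)+O(mL).\tag{24}$$

Thus ${\rm Re}\,\ell\ge-1$, and $\langle|\ell|^2\rangle\le C$ by (23). We average the identity $1/h=1/L-\ell/L^2+\ell^2/(L^2h)$ and the bound $|\ln(h/L)|\le2|\ell|/L$ to find

$$\frac1\Phi=b-\langle\ln X\rangle+O(1/L),\qquad\langle\ln h\rangle=\ln L+O(1/L).\tag{25}$$

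Equations (14) and (16) now give

$$R(X_1)R(X_2)\,e^{\langle s_+\rangle}=\frac{U(0)}{L}\,e^{-\delta\langle\ln X\rangle}\,[1+O(1/L)],\qquad U(0)=\frac{e^{-b(1-\delta)}}{N_\tau}.$$

The factor $1/L$ cancels against the prefactor $1/\Phi$ in (18). With $V=-t+O(m)$ we obtain, uniformly in $\mathcal D$,

$$K=\frac{e^{-b[2-\alpha_P(t)]}}{N_\tau}\;e^{[1-\alpha_P(t)]\langle\ln X\rangle}\,\big[1+O(1/L)\big].\tag{26}$$

Here $\langle\ln X\rangle=\ln m+O(1)$. For $\alpha_P(t)<2$ we choose $0<\kappa<1$ with $\kappa\ge\alpha_P(t)-1$. The two estimates then combine to

$$|K|\le C\,m^{-\kappa}\quad\text{on }\mathcal D.\tag{27}$$

We can now apply Müller's map from the outer to the central region, Eq. (4.22) of Ref. [16]. In our variables it reads

$$k(x,\xi,t)=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,\frac{K(i\omega X_1,i\omega X_2;t)}{1-i\omega},\qquad-1<x<1,\tag{28}$$

where the $X_i$ are given by (3) and may have either sign. The complete gluon GPD is

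$$\boxed{\;H(x,\xi,t)=(1-x)^\eta\,k(x,\xi,t)+(1+x)^\eta\,k(-x,\xi,t).\;}\tag{29}$$

We derive the properties of this map directly from (27).

The integral converges absolutely, and

$$|k|\le C\Big(\frac{1-x}{|x|+|\xi|}\Big)^\kappa.\tag{30}$$

By dominated convergence, $k$ is continuous except at $x=\xi=0$. It is real by Schwarz reflection, and even in $\xi$ because $K$ is symmetric.

For $x>|\xi|$ the numerator in (28) is analytic for ${\rm Im}\,\omega<0$. By (27), the large arc and the small arc around $\omega=0$ do not contribute, and the pole at $\omega=-i$ gives $k=K(X_1,X_2;t)$. For $x<-|\xi|$ we close the contour in the upper half plane and get $k=0$. Thus (29) agrees with (5) in the outer region.

To prove polynomiality we introduce, for $0<\varepsilon<1$,

$$K_\varepsilon=\frac{K(X_1+\varepsilon,X_2+\varepsilon;t)}{(1+\varepsilon X_1)^2(1+\varepsilon X_2)^2}=\int_0^\infty da_1da_2\,W_\varepsilon(a_1,a_2)\,e^{-a_1X_1-a_2X_2}.\tag{31}$$

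The Laplace representation exists because $K_\varepsilon$ is analytic and bounded by $C_\varepsilon\prod_i(1+|X_i|)^{-2}$ for ${\rm Re}\,X_i\ge-\varepsilon/2$. Inversion along ${\rm Re}\,X_i=-\varepsilon/2$ shows that $W_\varepsilon$ is bounded and decays exponentially. Moving the contours to the right shows that it vanishes if either $a_i$ is negative.

The map (28) sends $e^{-u}$, with $u=a_1X_1+a_2X_2$, to $\Theta(u)e^{-u}$, where $\Theta$ is the step function. The symmetrically truncated $\omega$ integrals are bounded uniformly in $u$, so the map can be applied under the integral in (31). We set $z=(a_2-a_1)/(a_1+a_2)$ and substitute $x=\beta+z\xi(1-\beta)$. Then $u=(a_1+a_2)\beta/(1-\beta)$, and

$$\int_{-1}^1dx\,x^n\,\Theta(u)e^{-u}=(1-z\xi)\int_0^1d\beta\,[\beta+z\xi(1-\beta)]^n\,e^{-(a_1+a_2)\beta/(1-\beta)}.\tag{32}$$

This is a polynomial in $\xi$ of degree at most $n+1$ with bounded coefficients. It remains one after integration with $W_\varepsilon$.

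The functions $K_\varepsilon$ obey (27) with the same constant as $K$, and they tend to $K$ pointwise. By dominated convergence in $\omega$ and $x$, their moments converge for each $\xi$. A pointwise limit of polynomials of bounded degree is such a polynomial, so $\int_{-1}^1dx\,x^nk$ has degree at most $n+1$.

For even $n$, evenness in $\xi$ now gives

$$\int_0^1dx\,x^nH=\int_{-1}^1dx\,x^n(1-x)^\eta k=\sum_{j=0,2,\dots}^{n+2\eta}A_{nj}(t)\,\xi^j,\qquad A_{00}=A^g_\tau.\tag{33}$$

Covariance allows degree $n+2$ for the pion and degree $n$ for the proton combination $H+E$ [1]. This proves (c). In particular, the lowest moment for the proton equals the Veneziano form factor (1) at every $\xi$.

On the crossover line, $H(\xi,\xi,t)=(1-\xi)^\eta K(X_1,0;t)$ with $X_1=2\xi/(1-\xi)$. Every factor in (18) is finite and positive there. Since $\langle\ln X\rangle=\ln X_1-1$, Eq. (26) gives at small $\xi$

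$$H(\xi,\xi,t)=\frac{e^{-b[2-\alpha_P(t)]}}{N_\tau}\Big(\frac{2\xi}{e}\Big)^{1-\alpha_P(t)}\Big[1+O\Big(\frac1{\ln(1/\xi)}\Big)\Big].\tag{34}$$

This proves (d). Together with Sec. II, it shows that an extension with properties (a)–(d) exists exactly when $\alpha_P(0)>1$. The skewness ratio $H(\xi,\xi,t)/H(\xi,0,t)$ tends to $(e/2)^{\alpha_P(t)-1}$, which is about $1.025$ at $t=0$.

The production amplitude also involves a principal value, for which we need Hölder continuity. Fix $\xi\ne0$, take $x,x'$ in a compact subset of $(-1,1)$, and consider the part of (28) with $1/\Omega\le|\omega|\le\Omega$ for large $\Omega$. The function $R$ and the primitives of $s_+$ and $1/h$ are Hölder continuous with exponent $\frac12$, since their derivatives have at most a logarithmic singularity. The averages (17) are differences of these primitives divided by a quantity of modulus at least $|\xi|/\Omega$. In addition, $1/\Phi$ and the exponent in (18) are $O(\ln\Omega)$. Bounding the rest of the integral by (27), we find for some $N>0$

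$$|k(x,\xi,t)-k(x',\xi,t)|\le C\big(\Omega^N|x-x'|^{1/2}+\Omega^{-\kappa}+\Omega^{\kappa-1}\big).\tag{35}$$

The choice $\Omega=|x-x'|^{-1/(4N)}$ gives Hölder continuity. The leading-order quarkonium amplitude [2] is therefore finite:

$$\mathcal H=\int_{-1}^1\frac{dx\,H(x,\xi,t)}{(\xi-x-i0)(\xi+x-i0)},\qquad{\rm Im}\,\mathcal H=\frac\pi\xi\,H(\xi,\xi,t).\tag{36}$$

At large center-of-mass energy $W$ one has $\xi\propto1/W^2$, so at the input scale ${\rm Im}\,\mathcal H\propto(W^2)^{\alpha_P(t)}$. The trajectory that fixes the poles of the GFF thus also fixes the energy dependence of the exclusive amplitude.

## V. Other reparametrization functions and quark distributions

The existence of the extension does not depend on the particular $w(x)$ in (2). Consider any input

$$H_0=x^{-\delta}(1-x)^\lambda\,U(X)\,e^{\alpha't(1-x)^2h(X)},\qquad0<\delta<1,\quad\lambda\ge\eta+2\delta,\tag{37}$$

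with $U$ and $h$ analytic for ${\rm Re}\,X>0$ and positive for $X>0$. On the closed half plane, including infinity, we assume that $U$ is continuous and has no zeros. We assume that $h$ is continuous there with ${\rm Re}\,h>0$, except at the origin, where $h=b-\ln X+O(|X|^{1/2})$ for some real $b$. No spectral representation is assumed.

For a small $X_*>0$, define

$$h_*(X)=b+\ln\frac1{X_*}+\Big(1+\frac X{X_*}\Big)\ln\Big(1+\frac{X_*}X\Big),\qquad\chi=\frac1h-\frac1{h_*}.\tag{38}$$

The function $h_*$ is (8) with a rescaled argument and a shifted constant. It therefore has the representations (13), with weights supported in $[0,X_*]$. We build $s_\pm$ from $h_*$, keep $R^2=Ge^{-s_+}/h$, and use (18) with

$$\Phi=\Big\langle\frac1{h_*}\Big\rangle+\frac{\chi(X_1)+\chi(X_2)}2.\tag{39}$$

The diagonal is again the input. Positivity is preserved, because $\chi$ only multiplies each $\psi_n(X)$ by $e^{-\zeta^2\chi(X)/(8\alpha')}$. The function $R^2$ acquires the factor $h_*/h$, which is continuous and has no zeros. Since $\chi=O(|X|^{1/2})$, it does not alter (25).

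It remains to bound ${\rm Re}\,\Phi$ from below. Let $L_*(X)=-\ln\min(|X|,X_*)$. Then $h_*=L_*+O(1)$, uniformly in $X_*$. For sufficiently small $X_*$ we also have ${\rm Re}(1/h)\ge1/(L_*+C)$, with $C$ independent of $X_*$. This follows from the form of $h$ near the origin and from compactness elsewhere. Hence ${\rm Re}\,\chi(X_i)\ge-C/L_*(m)^2$.

The quarter of the segment on which $|X|\ge m/2$ gives ${\rm Re}\langle1/h_*\rangle\ge c/L_*(m)$, with $c>0$ independent of $X_*$. For small enough $X_*$, therefore,

$${\rm Re}\,\Phi\ge\frac{c}{2L_*(m)}>0.\tag{40}$$

The estimates of Sec. IV now give $|K|\le Cm^{-(\lambda-\eta)/2}$ at large $m$ and $|K|\le Cm^{-\delta-\alpha't}$ at small $m$. For $t\le0$ the bound (27) holds with $\kappa=\delta$, and properties (a)–(d) follow as before.

The class (37) includes the HLFQCD quark distributions of the pion [4], for which $\delta=\frac12$ and $\lambda=2\tau-3\ge1$. For quarks in a spinless hadron the positive kernel is the GPD itself, and covariance allows moments of degree $n+1$ [8]. We may therefore take $\eta=0$ and $H^q=k$, adding antiquarks by reflection in $x$. This gives a complete quark and gluon input for the pion that satisfies both constraints.

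## VI. Conclusion and outlook

Equations (18) and (29) extend the holographic gluon distributions of the proton and pion from $\xi=0$ to all skewness. The extension is covariant and positive, it retains the $t$-dependent Pomeron trajectory, and it gives a finite exclusive amplitude. The factorized double distribution built on the same input violates positivity, while the overlap of the effective wave function diverges at $x=\xi$. The soft Pomeron, with intercept $1.08$, lies just above the threshold for a nonzero crossover value.

The constraints do not make the extension unique. For any $c>0$ one may replace $e^{\langle s_+\rangle}$ by $e^{\langle s_+\rangle}+c$ and $R^2$ by $R^2/(1+ce^{-s_+})$. The denominator has no zeros, since $|{\rm Im}\,s_+|\le\pi\delta/2$. This change preserves the diagonal, positivity and the bound (27), while the crossover value at fixed $\xi$ grows as $\sqrt c$. Equation (18) is thus a model with no added parameter, and its normalization on the crossover line remains to be tested against data. We have made no such comparison here.

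The Polyakov–Weiss $D$-term [21] can also be added in the central region, so the form factor $C(t)$ left open in Ref. [3] is not determined. A nonzero $E$ for the proton requires a matrix version of (22). Since the positivity inequalities are stable under leading-order evolution to higher scales [7], the distributions found here are suitable initial conditions for studies of quarkonium production from threshold to collider energies.

## References

1. M. Diehl, Phys. Rep. **388**, 41 (2003).
2. D. Yu. Ivanov, A. Schäfer, L. Szymanowski and G. Krasnikov, Eur. Phys. J. C **34**, 297 (2004).
3. G. F. de Téramond, H. G. Dosch, T. Liu, R. S. Sufian, S. J. Brodsky and A. Deur, Phys. Rev. D **104**, 114005 (2021), arXiv:2107.01231.
4. G. F. de Téramond *et al.*, Phys. Rev. Lett. **120**, 182001 (2018).
5. H. G. Dosch *et al.*, arXiv:2201.09813.
6. B. Gurjar, C. Mondal and D. Chakrabarti, Phys. Rev. D **107**, 054013 (2023).
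7. P. V. Pobylitsa, Phys. Rev. D **66**, 094002 (2002).
8. P. V. Pobylitsa, arXiv:hep-ph/0210150.
9. A. V. Radyushkin, Phys. Rev. D **59**, 014030 (1999); I. V. Musatov and A. V. Radyushkin, Phys. Rev. D **61**, 074027 (2000).
10. S. Puhan, S. Sharma and N. Kumar, arXiv:2611.13805.
11. A. Capelo-Astudillo *et al.*, arXiv:2611.05635.
12. K. A. Mamo and I. Zahed, arXiv:2206.03813; Phys. Rev. Lett. **133**, 241901 (2024).
13. D. Chakrabarti *et al.*, arXiv:2402.16503; Y. Liu, S. Xu, C. Mondal, X. Zhao and J. P. Vary, arXiv:2604.18355.
14. D. Müller and D. S. Hwang, arXiv:1407.1655.
15. N. Chouika, C. Mezrag, H. Moutarde and J. Rodríguez-Quintero, arXiv:1711.05108.
16. D. Müller, arXiv:1711.09932.
17. J. M. Morgado-Chávez *et al.*, Phys. Rev. D **105**, 094012 (2022); arXiv:2603.17496.
18. D. C. Hackett, D. A. Pefkou and P. E. Shanahan, arXiv:2310.08484.
19. B. Pire, J. Soffer and O. Teryaev, Eur. Phys. J. C **8**, 103 (1999). For the crossover line of quark GPDs see B. C. Tiburzi and G. Verma, arXiv:1706.05849.
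20. K. Löwner, Math. Z. **38**, 177 (1934); T. Gneiting, J. Am. Stat. Assoc. **97**, 590 (2002).
21. M. V. Polyakov and C. Weiss, Phys. Rev. D **60**, 114017 (1999).
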